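# Rigidity of Weil–Petersson forms on cluster manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Shapiro and Vainshtein proved that, for an irreducible exchange matrix, a 2-form with constant coefficients in the logarithmic coordinates of every cluster is unique up to a scalar. We allow the coefficients to be arbitrary rational functions with a bounded number of terms, and find all such forms for every irreducible skew-symmetric matrix. In particular, we determine exactly when uniqueness survives. As an application, the Weil–Petersson form is, up to a scalar, the only rational 2-form on the Teichmüller space of a punctured surface that is invariant under the mapping class group.

## 1. Introduction

A cluster manifold carries a distinguished closed 2-form $\omega$. By [GSV, Theorem 2.1], for an irreducible exchange matrix it is determined up to a scalar by *compatibility*: its coefficients are constant in the logarithmic coordinates of each cluster. For a punctured surface, the symplectic reduction of $\omega$ is the Weil–Petersson form.

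Later versions of this theorem keep the assumption of constant coefficients. Cao and Li [CaL] treat generalized cluster algebras, and Lam and Speyer [LS] find the compatible forms of all degrees in the locally acyclic case of full rank. In another direction, rational functions invariant under mutations are studied in [Ka], [ChL], [CH], mostly in affine type or in small rank. For character varieties of closed surfaces, Goldman [Go1] showed that invariant meromorphic functions are constant. Cantat and Loray [CL] studied invariant geometric structures for the four-holed sphere.

In this paper we drop the assumption of constant coefficients. We require only that the number of terms in the coefficients stay bounded as the cluster varies, and we do not require the form to be closed. Theorem 2.3 classifies these forms for all irreducible matrices in the setting of [GSV], that is, skew-symmetric and without stable variables. For every mutation-infinite matrix, and for some others, boundedness already implies compatibility, and this holds for tensor fields of any type. Corollary 6.1 gives the exact range of uniqueness, and Corollary 6.2 characterizes the classical Weil–Petersson form by invariance alone.

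Several of our tools are known. The local criterion for compatibility is that of [GSV] and [LS]. The generation of a symplectic Lie algebra by transvections is a standard device, cf. [Ja]. Cluster Dehn twists and their invariants are studied in [Is], [Ka], and the passage from Dehn twists to twist flows follows the idea of [GX]. The invariant function in type $X_6$ and the picture behind Section 5.2 are found in [CS].

## 2. Compatible and bounded tensor fields

### 2.1. Notation

We work over $\mathbb C$. Throughout, $Z=(z_{ij})$ is an irreducible skew-symmetric integer $n\times n$ matrix, $n\geqslant2$. Equivalently, the quiver with $z_{ij}$ arrows $i\to j$ is connected. For a cluster $f$ with exchange matrix $(z_{ij})$, mutation at $k$ is given by
$$f_k\bar f_k=B_k=(1+\tau_k)\prod_{z_{kj}<0}f_j^{-z_{kj}},\qquad \tau_k=\prod_jf_j^{z_{kj}}.$$
The cluster tori form the cluster manifold $\mathcal X$, with function field $K$ and positive part $\mathcal X_+$. The form
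$$\omega=\sum_{i<j}z_{ij}\,d\log f_i\wedge d\log f_j$$
does not depend on the cluster. The quotient of $\mathcal X$ by the kernel foliation of $\omega$ is denoted $\mathcal X^\omega$. The induced symplectic form on it is the *Weil–Petersson form* [GSV].

All tensor fields are rational. We write $[t]_f$ for the array of coefficients of $t$ in the frame $\partial_k=f_k\,\partial/\partial f_k$ and its dual frame $d\log f_k$.

Real weights $w_1,\dots,w_n$ of the variables of a cluster define a *degree* on $K^*$: the top weighted degree of the numerator minus that of the denominator. Expansion in powers of $f_k$ shows that this is also a degree in the adjacent cluster, with weight $\deg B_k-w_k$ for $\bar f_k$. Hence it is a degree in every cluster.

### 2.2. Compatible tensor fields

A tensor field $t$ is *compatible* if $[t]_f$ is constant for every cluster $f$. For a vector field $v$, define an endomorphism of the tangent bundle by $N_v(x)=\omega(v,x)v$. It acts $K$-linearly, as a derivation, on all tensor fields. Put $N_k=N_{\partial_k}$. Since $\iota_{\partial_k}\omega=d\log\tau_k$, differentiation of the exchange relation gives
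$$[t]_{\bar f}=S\exp(-\theta N_k)[t]_f,\qquad \theta=\frac{\tau_k}{1+\tau_k},\tag{2.1}$$
where $S$ is a constant invertible matrix and $N_k$ acts by a constant nilpotent matrix.

**Lemma 2.1.** *Let $V$ be a set of vector fields such that the graph with edges $\omega(v,v')\neq0$ is connected. If $N_vt=0$ for all $v\in V$, then $N_vt=0$ for all $v$ in the $K$-span of $V$.*

*Proof.* The operator $N_{v,v'}=N_{v+v'}-N_v-N_{v'}$ is bilinear in $v,v'$, and
$$[N_v,N_{v'}]=\omega(v,v')N_{v,v'},\qquad [N_{v,v'},N_{v''}]=\omega(v,v'')N_{v',v''}+\omega(v',v'')N_{v,v''}.$$
Induction along paths gives $N_{v,v'}t=0$ for all $v,v'\in V$. ∎

**Proposition 2.2.** *A tensor field $t$ is compatible if and only if, in one cluster, $[t]_f$ is constant and $N_kt=0$ for all $k$. A tensor field killed by all $N_v$ is a $K$-linear combination of compatible ones.*

*Proof.* If $[t]_f$ is constant, then by (2.1) $[t]_{\bar f}$ is constant exactly when $N_kt=0$. By Lemma 2.1, the conditions $N_kt=0$ in one cluster are equivalent to $N_vt=0$ for all $v$, so they do not depend on the cluster. This proves the first claim. The second holds because the equations $N_kt=0$ have constant coefficients. ∎

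### 2.3. Bounded tensor fields

We call $t$ *bounded* if there is a number $d$ such that, for every cluster $f$, each entry of $[t]_f$ is a quotient of two Laurent polynomials in $f$ with at most $d$ terms each. The exponents are not restricted. Let $K_0$ be the set of bounded functions.

**Example 1.** If there are finitely many clusters, every tensor field is bounded. For the once-punctured torus, $h=(f_1^2+f_2^2+f_3^2)/(f_1f_2f_3)$ has the same expression in every cluster. So $h\omega$ is bounded but not compatible.

By [FeST], a matrix with a finite mutation class has $n=2$, or comes from a marked surface, possibly with boundary [FST], or has one of the types $E_m$, $\widetilde E_m$, $E_m^{(1,1)}$ ($m=6,7,8$), $X_6$, $X_7$. The matrices with $n=2$ and $|z_{12}|\leqslant2$ come from surfaces. We call a surface *small* if it has genus zero and the total number of punctures and boundary components is at most three. Otherwise we call it *large*.

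**Theorem 2.3.** (i) *Let $Z$ be mutation-infinite, or of type $E_m^{(1,1)}$, or let $n=2$ and $|z_{12}|\geqslant3$. Then every bounded tensor field is compatible. In particular, every bounded 2-form is a constant multiple of $\omega$.*

(ii) *Let $Z$ come from a large surface, or be of type $X_6$ or $X_7$. Then $K_0$ is the algebraic closure in $K$ of $\mathbb C(h_1,\dots,h_r)$, where the $h_i$ are algebraically independent. For a surface they are the lengths of the horocycles at the marked points. For $X_6$ and $X_7$ we have $r=1$, and $h_1$ comes from (5.1). The bounded 2-forms are exactly*
$$g\,\omega+\sum_{i<j}g_{ij}\,dh_i\wedge dh_j,\qquad g,g_{ij}\in K_0.\tag{2.2}$$

(iii) *Let $Z$ come from a small surface, or be of type $E_m$ or $\widetilde E_m$. Then a tensor field is bounded if and only if it is invariant under the twist flows listed in Section 4.2. There are at most three of these flows.*

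The proof occupies the rest of this section and Sections 3–5.

### 2.4. Heights

The *height* of $g\in K$ in a coordinate system is the largest of its degrees as a rational function of one coordinate. The height of a sum, product or quotient is at most the sum of the heights.

**Lemma 2.4.** *Let $\nu$ be a real valuation of a field $L$, let $B\in L^*$ with $\mu=|\nu(B)|>0$, and let $g\in L(x)^*$. Suppose that, in each of the variables $x$ and $x/B$, the function $g$ is a quotient of two Laurent polynomials whose nonzero coefficients have valuations in one interval of length $d$. Then the degree of $g$ in $x$ is at most $6d/\mu$.*

*Proof.* By symmetry assume $\nu(B)=\mu$. Extend $\nu$ to $\bar L$. By the Newton polygon, the nonzero roots $\alpha$ of any of the four Laurent polynomials satisfy $\sum\max(\pm\nu(\alpha),0)\leqslant d$ for either sign. Since
$$\mu\leqslant\max(\nu(\alpha),0)+\max(-\nu(\alpha/B),0),$$
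the function $g$ has at most $2d/\mu$ zeros and at most $2d/\mu$ poles in $\bar L^*$. Write $g=g_0x^e\prod(x-\alpha_i)/\prod(x-\beta_j)$.

Let $\nu_s(\sum c_mx^m)=\min(\nu(c_m)+sm)$ be the Gauss valuation. Then $|\nu_0(g)|\leqslant d$ and $|\nu_\mu(g)|\leqslant d$, while $0\leqslant\nu_\mu(x-\alpha)-\nu_0(x-\alpha)\leqslant\mu$. Hence $|e|\mu\leqslant4d$, and the claim follows. ∎

**Lemma 2.5.** (i) *A tensor field is bounded if and only if the heights of its coefficients are bounded uniformly over all clusters.*

(ii) *$K_0$ is a subfield of $K$, algebraically closed in $K$.*

(iii) *If $t_1,\dots,t_r$ are bounded and linearly independent over $K$, and $\sum g_it_i$ is bounded, then all $g_i\in K_0$.*

*Proof.* (i) Bounded height clearly implies a bounded number of terms. Conversely, let $t$ be bounded. By (2.1) there is a uniform $d$ such that every entry of $[t]_f$ is a quotient of Laurent polynomials with at most $d$ terms, both in $f$ and in any adjacent cluster $\bar f$.

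Let $L=\mathbb C(f_j:j\neq k)$, and let $\nu$ be the order of vanishing along a component of $1+\tau_k=0$. Then $\nu(B_k)=1$. A nonzero Laurent polynomial with at most $d$ terms vanishes to order less than $d$ at each point of the torus. To see this, restrict it to a translate of a general one-parameter subgroup and use the Vandermonde determinant. Lemma 2.4 now bounds the degree in $f_k$ by $6d$.

(ii) This follows from (i). The height of a root of a monic equation is at most the sum of the heights of its coefficients, as one sees by counting poles.

(iii) Apply Cramer's rule in each cluster. ∎

Let $W$ be the space of bounded tensor fields of a given type. By (iii), $W$ is finite-dimensional over $K_0$, and a $K_0$-basis of $W$ is a $K$-basis of $KW$.

### 2.5. Large exponents

Suppose $z_{ij}=z>0$ and mutate alternately at $i$ and $j$. This gives variables $x_m$, $m\in\mathbb Z$, with $x_1=f_i$ and $x_2=f_j$. For another vertex $l$, the entries of row $l$ in the columns $x_m,x_{m+1}$ of the $m$th matrix have the form $w_m,-w_{m-1}$, where
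$$w_{m-1}+w_{m+1}=z\max(w_m,0).\tag{2.3}$$

**Lemma 2.6.** *If $z\geqslant3$, every nonzero integer solution of (2.3) satisfies $w_m\to+\infty$ and $w_{m+1}/w_m\to\lambda$ as $m\to+\infty$, where $\lambda>1$ and $\lambda+\lambda^{-1}=z$. If $z=2$, every bounded solution is constant and nonnegative.*

*Proof.* Let $z\geqslant3$. If $w_m>0$ and $w_m\geqslant w_{m-1}$ for some $m$, then $w_{m+1}\geqslant2w_m$. The recursion is linear from then on, and the claim follows. Otherwise each positive term is preceded by a larger one, so $w_m\leqslant0$ for large $m$. Then $w_{m-1}+w_{m+1}=0$ forces $w=0$. For $z=2$ the sequence is convex, hence constant if bounded, and (2.3) gives its sign. ∎

*Proof of Theorem 2.3(i) for mutation-infinite $Z$.* For any $M\geqslant3$ there is a cluster in which every row has an entry of absolute value at least $M$ (compare [Wa]). Indeed, start with a matrix having one such entry. If some row has none, then by connectedness some such row is adjacent to a vertex $j$ with $|z_{ij}|\geqslant M$ for some $i$. By Lemma 2.6, alternating mutations at $i,j$ create large entries in all rows adjacent to $i$ or $j$. They preserve $|z_{ij}|$ and the remaining rows. So the number of rows with a large entry increases.

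Let $t$ be bounded. Let $d$ bound, in every cluster, the heights of all constant linear combinations of its coefficients. Take a cluster $f$ as above with $M>12d$. Fix $k$, choose $j$ with $|z_{kj}|\geqslant M$, and put $L=\mathbb C(f_l:l\neq k)$. Apply Lemma 2.4 to the order of vanishing at $f_j=\infty$. It shows that a function of height at most $2d$ in both $f$ and $\bar f$ lies in $L$.

Put $a=[t]_f$ and $\bar a=S^{-1}[t]_{\bar f}$. Suppose $N_ka\neq0$, and take the largest $s$ with $N_k^sa\neq0$. By (2.1),
$$N_k^s\bar a=N_k^sa,\qquad N_k^{s-1}\bar a=N_k^{s-1}a-\theta N_k^sa.$$
By the first equality, the entries of $N_k^sa$ lie in $L$. A suitable entry of the second reads $\bar g=g-\theta g_0$ with $g_0\in L^*$. The function $\partial_kg=\partial_k\bar g$ has height at most $2d$ in both clusters, so it lies in $L$. A rational function of $f_k$ has no logarithmic term, so $g,\bar g\in L$. Then $\theta=(g-\bar g)/g_0$ has degree at most $3d$ in $f_j$. This is a contradiction, since that degree is $|z_{kj}|$.

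Thus $N_ka=0$, and $a=\bar a$ has entries in $L$. This holds for all $k$, and Proposition 2.2 applies. ∎

*Proof of Theorem 2.3(i) for $n=2$.* Here $x_{m-1}x_{m+1}=1+x_m^z$ with $z\geqslant3$, and $\lambda$ is irrational. Let $\varphi$ be the automorphism $x_m\mapsto x_{m+1}$.

There is a degree with $\deg x_m=\lambda^{-m}$ for all $m$. Letting $m\to\infty$ shows that it vanishes on $K_0^*$. Since $\lambda$ is irrational, a function of degree zero differs from a constant by zero or by a function of negative degree. Hence $K_0=\mathbb C$, and $W$ is finite-dimensional over $\mathbb C$. Assume $W\neq0$.

The surface $\mathcal X$ is open in the spectrum of the cluster algebra, which is finitely generated [BFZ]. So the elements of $W$ have finitely many polar curves, and $\varphi$ permutes them. On the smooth completion of such a curve, the number $d_m$ of poles of $x_m$ is periodic in $m$, and $zd_m\leqslant d_{m-1}+d_{m+1}$. Taking the largest $d_m$ shows that all $x_m$ are constant on the curve, which is impossible. Hence all coefficients of elements of $W$ are Laurent polynomials.

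The finite set $\Pi\subset\mathbb Z^2$ of their exponents is the same in all clusters $(x_m,x_{m+1})$. Let $\Psi(w)=\max_{\pi\in\Pi}\langle\pi,w\rangle$. The matrix in (2.1) and its inverse have entries of nonpositive degree, for every degree. Therefore $\Psi(w_m,w_{m+1})$ is independent of $m$ for each real solution of (2.3).

Taking $w_m=\lambda^m$ gives $\Psi(1,\lambda)=0$. By irrationality this maximum is attained only at $\pi=0$, so $\Psi$ vanishes on an open cone around $(1,\lambda)$. By Lemma 2.6, it vanishes on $\mathbb Z^2$. Thus $\Pi=\{0\}$. ∎

## 3. Twists in mutation-finite cluster algebras

In Sections 3–5, $Z$ is mutation-finite and all entries in its mutation class have absolute value at most 2. For $n\geqslant3$ the second condition follows from the first by Lemma 2.6.

### 3.1. The normal form of a twist

A *twist* $\gamma$ is a cluster together with two of its variables $x_1,x_2$ such that $z_{12}=2$. Denote the other variables by $f_3,\dots,f_n$. By Lemma 2.6, each other vertex $l$ has equally many arrows $l\to x_1$ and $x_2\to l$, and no other arrows to or from this pair (cf. [FeT]). Hence
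$$x_{m-1}x_{m+1}=x_m^2+c$$
with a fixed monomial $c$ in $f_3,\dots,f_n$. The automorphism $\varphi\colon x_m\mapsto x_{m+1}$, $f_l\mapsto f_l$ preserves the exchange matrix. So it permutes clusters and preserves $\omega$ and boundedness. Put
$$H=\frac{x_1^2+x_2^2+c}{x_1x_2}=\frac{x_1+x_3}{x_2}=\lambda+\lambda^{-1},\qquad p=x_2-\lambda^{-1}x_1.$$
From now on $\lambda$ is this algebraic function. We have
$$x_1=\frac{p+c/p}{\lambda-\lambda^{-1}},\qquad x_2=\frac{\lambda p+c/(\lambda p)}{\lambda-\lambda^{-1}}.$$
Thus $\lambda,p,f_3,\dots,f_n$ are coordinates on a double cover of $\mathcal X$, with deck transformation $(\lambda,p)\mapsto(\lambda^{-1},-c/p)$. In these coordinates $\varphi$ is $p\mapsto\lambda p$, and $\mathcal X_+$ is the set $\lambda>1$, $p>0$, $f_l>0$.

The *twist flow* is the flow of $\xi=p\,\partial/\partial p$. It is complete on $\mathcal X_+$. Differentiating the formulas above and using $\tau_1=x_2^2/c$, $\tau_2=c/x_1^2$, we get
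$$\eta:=(\lambda-\lambda^{-1})\xi=(\partial_2H)\partial_1-(\partial_1H)\partial_2,\qquad \iota_\eta\omega=2\,dH,\qquad \iota_\xi\omega=2\,d\log\lambda.$$
In particular $N_\xi=N_\eta/(H^2-4)$ is defined over $K$. The field $F_\gamma=\mathbb C(H,f_3,\dots,f_n)$ is both the fixed field of $\varphi$ and the kernel of $\eta$.

Let $\deg_\gamma$ be the degree with weight 1 for $x_1,x_2$ and weight 0 for the $f_l$. It is $\varphi$-invariant. It vanishes on $F_\gamma^*$, because the leading form $x_1/x_2+x_2/x_1$ of $H$ is transcendental over the $f_l$. We attach the subscript $\gamma$ to the other objects when needed.

Lemma 2.4, applied with $B=\lambda^m$ and the order of vanishing at $\lambda=0$, gives:

$(*)$ *If the functions $g(\lambda,\lambda^mp,f_3,\dots,f_n)$, $m\in\mathbb Z$, have bounded height, then $g$ does not depend on $p$.*

**Lemma 3.1.** *A bounded tensor field is invariant under every twist flow. If $t$ is invariant under the flow of $\xi$, then*
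$$\varphi^mt=\exp(-mN_\xi/2)\,t.\tag{3.1}$$
*Consequently $\eta$ kills $K_0$, and $N_\xi W\subset W$.*

*Proof.* In the logarithmic frame of $\lambda,p,f_3,\dots,f_n$, the operator $N_\xi$ is constant and nilpotent. Since $\varphi(d\log p)=d\log p+d\log\lambda$, if $t$ has coefficients $a(p)$ in this frame, then $\varphi^mt$ has coefficients $\exp(-mN_\xi/2)\,a(\lambda^mp)$. This gives (3.1).

If $t$ is bounded, the coefficients of the $\varphi^mt$ have bounded height in the cluster of $\gamma$, hence also in the present coordinates. So do their constant linear combinations $a(\lambda^mp)$. By $(*)$, $a$ does not depend on $p$. Finally, (3.1) expresses $N_\xi t$ as a rational linear combination of the $\varphi^mt$. ∎

### 3.2. Crossing twists

Twists $\gamma$ and $\delta$ *cross* if $\omega(\eta_\gamma,\eta_\delta)\neq0$, or equivalently $H_\delta\notin F_\gamma$. They cross whenever $\deg_\gamma H_\delta>0$. In particular, they cross if $\deg_\gamma$ takes different values on the two variables of $\delta$.

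A set $\mathcal C$ of at least two twists is *connected* if its crossing graph is connected. Let $D(\mathcal C)$ be the $K$-span of the $\eta_\gamma$, $\gamma\in\mathcal C$.

**Proposition 3.2.** *If $\mathcal C$ is connected and $t$ is bounded, then $N_vt=0$ for all $v\in D(\mathcal C)$.*

*Proof.* By Lemma 2.1 it suffices to show that $N_{\xi_\gamma}W=0$ whenever $\gamma$ crosses some $\delta$. Put
$$\kappa=\omega(\xi_\gamma,\xi_\delta)=-2\,\xi_\gamma(\log\lambda_\delta),$$
so that $\kappa^2\in K^*$. The operators $e=N_{\xi_\gamma}$ and $e'=-\kappa^{-2}N_{\xi_\delta}$ are the standard nilpotent generators of $\mathfrak{sl}_2$ on the plane spanned by $\eta_\gamma,\eta_\delta$. They vanish on its $\omega$-orthogonal complement. By Lemma 3.1, $KW$ is an $\mathfrak{sl}_2$-module.

Suppose $eW\neq0$. Then the trace of $ee'$ on $KW$ is a positive integer. The trace of $N_{\xi_\gamma}N_{\xi_\delta}$ lies in $K_0$, because this operator preserves $W$. Hence $\kappa^2\in K_0$, and $\xi_\gamma\kappa=0$.

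Thus $\log\lambda_\delta$ is an affine function of time along each trajectory of $\xi_\gamma$ in $\mathcal X_+$. It is positive for all real times, so it is constant. Therefore $\kappa=0$ on $\mathcal X_+$, a contradiction. ∎

**Proposition 3.3.** *Let $\mathcal C$ be connected, or be a union of two connected sets with $D(\mathcal C_1)\cap D(\mathcal C_2)\neq0$. Let $h_1,\dots,h_r\in K_0$ be algebraically independent, and let the $dH_\gamma$, $\gamma\in\mathcal C$, span a space of dimension at least $n-r$. Then*
$$D(\mathcal C)=\bigcap\ker dh_i,\qquad D(\mathcal C)\cap\ker\omega=0.$$
*Moreover, $K_0$ is the algebraic closure of $\mathbb C(h_1,\dots,h_r)$ in $K$, and the bounded 2-forms are given by (2.2).*

*Proof.* The space $D=D(\mathcal C)$ kills $K_0$, so $\dim D\leqslant n-r$. Its image under $v\mapsto\iota_v\omega$ has dimension at least $n-r$. This proves the two equalities. Together with Lemma 2.5(ii), it also gives the description of $K_0$.

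Let $\alpha$ be a bounded 2-form. The equation $N_v\alpha=0$ means $\iota_v\omega\wedge\iota_v\alpha=0$. A linear operator for which every nonzero vector is an eigenvector is scalar. So on the span of a connected set we have $\iota_v\alpha=g\,\iota_v\omega$ with a single $g\in K$. If there are two such spans, the two values of $g$ agree because the spans intersect.

Thus $\iota_v(\alpha-g\omega)=0$ for $v\in D$, and $\alpha$ has the form (2.2) with coefficients in $K$. They lie in $K_0$ by Lemma 2.5(iii). Conversely, all forms (2.2) are bounded. ∎

**Lemma 3.4.** *Let $\gamma,\delta$ be crossing twists with $F_\gamma\cap F_\delta=\mathbb C$. Then every bounded tensor field is compatible.*

*Proof.* Let $\mathcal C$ be the connected component of $\gamma$ in the crossing graph of all twists, and let $D=D(\mathcal C)$. For $\beta\in\mathcal C$, the automorphism $\varphi_\beta$ permutes twists, preserves crossing and fixes $\eta_\beta$. Hence it preserves $D$.

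In the logarithmic frame of $\beta$, the subspace $D(\lambda^mp)$ is therefore the image of $D(p)$ under a constant matrix. By $(*)$, the ratios of the Plücker coordinates of $D$ do not depend on $p$. Hence $[\eta_\beta,D]\subset D$, and $D$ is a foliation.

Choose $s=\dim D$ twists whose vector fields form a basis of $D$. The composition of their flows parametrizes the leaf through a general point. Each flow $p\mapsto ap$ is algebraic in $a$ and in the starting point. So the general leaf has an $s$-dimensional Zariski closure.

A foliation of positive codimension with algebraic general leaves has a nonconstant rational first integral [GM]. Such an integral would lie in $F_\gamma\cap F_\delta$. Hence $s=n$.

Now Lemma 3.1 gives $K_0=\mathbb C$. By Propositions 3.2 and 2.2, a bounded tensor field is a $K$-combination of compatible ones, which we may take linearly independent. The coefficients are constant by Lemma 2.5(iii). ∎

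## 4. Main example: marked surfaces

Let $\Sigma$ have genus $\mathsf g$, $s$ punctures, $b$ boundary components and a set $M$ of marked points. We use the following facts from [Pe], [FST], [FT].

- $\mathcal X_+$ is the space of decorated hyperbolic structures whose boundary segments have Penner coordinate 1.
- Clusters correspond to tagged triangulations. So the pure mapping class group acts on them with finitely many orbits.
- For a triangulation without self-folded triangles, the $\tau_k$ are the exponentiated shear coordinates.

It follows that a tensor field invariant under a subgroup of finite index is bounded. This applies to the length $h_P$ of the horocycle at $P\in M$. It is rational, being the sum of $f(e)/(f(e')f(e''))$ over the corners at $P$, where $e$ is the side opposite the corner.

Let $\gamma$ be a simple closed curve that does not bound a disc with at most one puncture. Suppose each component of its complement contains a marked point. Join the two sides of $\gamma$ to marked points by paths with disjoint interiors. This gives an annulus with one marked point on each side, which is triangulated by two arcs with $z_{12}=2$. Thus $\gamma$ defines a twist. Here $\varphi_\gamma$ is the Dehn twist, and $H_\gamma=2\cosh(\ell_\gamma/2)$, where $\ell_\gamma$ is the geodesic length (see, e.g., [Ka]).

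### 4.1. Large surfaces

*Proof of Theorem 2.3(ii) for surfaces.* Let $\mathcal C$ consist of the curves above that are not parallel to the boundary. This set is nonempty and invariant under the mapping class group. We check the hypotheses of Proposition 3.3.

If $\gamma,\delta\in\mathcal C$ intersect essentially, then repeated twisting along $\gamma$ makes $\delta$ arbitrarily long, so they cross. Any two curves of $\mathcal C$ intersect the image of one of them under a high power of a pseudo-Anosov class. Hence $\mathcal C$ is connected.

Cutting along the geodesics parallel to the boundary divides $\Sigma$ into a core $\Sigma_0$ and $b$ crowns. Given a $k$-periodic sequence $h_j>2$, define vectors in $\mathbb R^2$ by
$$v_{j-1}+v_{j+1}=h_jv_j,\qquad \det(v_j,v_{j+1})=1.$$
For $i<j$ the determinants $\det(v_i,v_j)$ are positive and grow exponentially with $j-i$. So the corresponding horocycles have consecutively ordered centers, and $v_j\mapsto v_{j+k}$ is hyperbolic. We get a decorated crown with $k$ sides of Penner coordinate 1 and horocycle lengths $h_j$. For $h_j=2\cosh(\ell/2k)$, its closed geodesic has length $\ell$.

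Such crowns can be glued to any core with matching boundary lengths, and horocycles at punctures are arbitrary. Therefore the $h_P$, $P\in M$, are algebraically independent. Also, $\mathcal X_+$ maps onto the Teichmüller space of $\Sigma_0$ with free boundary lengths, which has dimension
$$6\mathsf g-6+3b+2s=n-|M|.$$

It remains to show that the $\ell_\gamma$, $\gamma\in\mathcal C$, determine a point of this space up to finitely many choices. Then their differentials have generic rank $n-|M|$, by the constant rank theorem.

Every essential nonperipheral simple closed curve $\beta$ has positive intersection number $i(\beta,\gamma)$ with some $\gamma\in\mathcal C$. Its length is determined by
$$\ell_\beta=\lim_{m\to\infty}\frac{\ell(T_\beta^m\gamma)}{m\,i(\beta,\gamma)},$$
where $T_\beta$ is the Dehn twist. For the boundary lengths we use the Fricke trace relations [Go2]. If $\Sigma_0$ is a one-holed torus, they determine the boundary length.

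Otherwise each boundary component lies on a four-holed sphere, with boundary traces $t_1,\dots,t_4\geqslant2$. The interior traces of this sphere determine
$$A=t_1t_2+t_3t_4,\quad B=t_1t_3+t_2t_4,\quad C=t_1t_4+t_2t_3,\quad \textstyle\sum t_i^2+\prod t_i.$$
In terms of the elementary symmetric functions $\sigma_i$ of the $t_i$, the last quantity is $\sigma_1^2-2\sigma_2+\sigma_4$, and
$$A+B+C=\sigma_2,\qquad AB+BC+CA=\sigma_1\sigma_3-4\sigma_4,\qquad ABC=\sigma_3^2+\sigma_1^2\sigma_4-4\sigma_2\sigma_4.$$
Elimination of $\sigma_1^2$ and $\sigma_3^2$ gives a monic cubic equation for $\sigma_4$. So there are finitely many choices for the $t_i$. The lengths of all simple closed geodesics, boundary included, determine the hyperbolic structure on $\Sigma_0$. ∎

### 4.2. Small surfaces, finite and affine types

In each case of Theorem 2.3(iii) there are twists $\gamma_1,\dots,\gamma_q$, $q\leqslant3$, whose automorphisms commute, fix all the $H_{\gamma_i}$, and generate a group with finitely many orbits of clusters.

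- For $E_m$ and for discs with at most one puncture, there are finitely many clusters [FZ]. Take $q=0$.
- For the other small surfaces, take the curves parallel to the boundary. Their Dehn twists generate the pure mapping class group.
- For $\widetilde E_m$, take any twist. One exists by the 2-finiteness criterion [FZ]. Its automorphism has infinite order, and the group of cluster automorphisms is virtually cyclic [ASS].

*Proof of Theorem 2.3(iii).* Necessity is Lemma 3.1. For sufficiency, note that $\eta_{\gamma_j}$ is the unique vector field that kills $F_{\gamma_j}$ and satisfies $\iota_\eta\omega=2\,dH_{\gamma_j}$. So every $\varphi_{\gamma_i}$ preserves it, and hence preserves $N_{\xi_{\gamma_j}}$.

Let $t$ be invariant under the $q$ flows. By (3.1), all translates of $t$ under the group lie in a finite-dimensional complex vector space. Their coefficients have bounded height in each of finitely many representative clusters. So $t$ is bounded. ∎

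## 5. Exceptional types

### 5.1. Type $X_7$

The *first* quiver of this type has arrows $c\to a_i\Rightarrow b_i\to c$, $i=1,2,3$. Its three twists have $H_i=(a_i^2+b_i^2+c)/(a_ib_i)$. Put
$$h=\frac{H_1^2+H_2^2+H_3^2+H_1H_2H_3-4}{c}.\tag{5.1}$$
Mutations at $a_i$ or $b_i$ preserve this quiver and this expression. Mutation at $c$ gives $u=(a_1a_2a_3+b_1b_2b_3)/c$ and the *second* quiver, with arrows $a_i\to u\to b_i$, $a_i\to b_i$, and $b_i\to a_j$ for $i\neq j$.

Put $\alpha=a_2a_3$ and $\beta=b_2b_3$. Mutation of the second quiver at $a_1$ gives $\bar a_1=(\beta+b_1u)/a_1$. The result is again the second quiver, now with center $b_1$ and pairs $(u,\bar a_1)$, $(b_2,a_3)$, $(b_3,a_2)$. Mutating the new center gives
$$\tilde c=\frac{u\beta+\bar a_1\alpha}{b_1}=\frac{u(a_1\beta+b_1\alpha)+\alpha\beta}{a_1b_1}.$$
With $Q(x,y)=x^2+H_1xy+y^2$, substitution gives
$$c\tilde c=Q(\alpha,\beta),\qquad \frac{u^2+\bar a_1^2+\tilde c}{u\bar a_1}=\frac{a_1}{b_1}+\frac{\alpha}{ub_1}+\frac{\bar a_1}{u}=H_1.$$

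Expand the numerator of (5.1) in powers of $c$, keeping $H_1$ fixed. Its constant term is $Q(\alpha,\beta)Q(a_2b_3,a_3b_2)/(\alpha\beta)^2$. We obtain
$$h=\frac{c\,Q(a_2b_2,a_3b_3)+\tilde c\,Q(a_2b_3,a_3b_2)}{(\alpha\beta)^2}+\sum_{x\in\{a_2,b_2,a_3,b_3\}}\Big(\frac2{x^2}+\frac{H_1x^2}{\alpha\beta}\Big).$$
This is a Laurent polynomial in the second cluster. It is unchanged when we pass to the new pairs and exchange $c$ with $\tilde c$. The other mutations of the second quiver reduce to this one by permuting indices, or by exchanging $a_i\leftrightarrow b_i$ and reversing all arrows. Hence in every cluster $h$ is given by one of two Laurent polynomials, so $h$ is bounded.

*Proof of Theorem 2.3(ii) for $X_7$.* For $\{i,j,k\}=\{1,2,3\}$, the construction above with $i$ in place of 1 gives a twist with variables $b_j,a_k$. Let $G_{jk}$ be its function $H$. We name twists by these functions. By the degree criterion, $G_{jk}$ crosses $H_j$ and $H_k$. So the set $\{H_1,H_2,H_3,G_{12},G_{23},G_{31}\}$ is connected.

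Put $r_i=a_i/b_i$. As $c\to0$, the leading terms are
$$H_i\sim r_i+r_i^{-1},\qquad G_{jk}\sim\frac{b_jb_k}{c}\,r_j\big(r_i+r_i^{-1}+r_jr_k+(r_jr_k)^{-1}\big).\tag{5.2}$$
The six leading terms are algebraically independent, and hence so are the six functions. Proposition 3.3 applies with $r=1$. ∎

### 5.2. Type $X_6$

In the first quiver reached above, $u$ is an end of a double arrow. Deleting it leaves the quiver $X_6$. So the clusters of type $X_6$ are obtained by never mutating $u$ and setting $u=1$.

The algebra of type $X_7$ is graded, with $a_i,b_i,u$ of weight 1 and $c$ of weight 2. Setting $u=1$ identifies its field of weight zero functions with the function field of type $X_6$. The $G_{jk}$ and the nonconstant function $hu^2$ have weight zero. In particular, $h|_{u=1}$ is a nonconstant bounded function.

*Proof of Theorem 2.3(ii) for $X_6$.* All six $G_{jk}$ define twists of type $X_6$. The degree of the twist $G_{23}$ equals 0 on $a_2$, and it equals 1 on $b_1=(u\beta+\bar a_1\alpha)/\tilde c$. So $G_{23}$ crosses $G_{12}$. By symmetry, both
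$$\mathcal C_1=\{G_{12},G_{23},G_{31}\},\qquad \mathcal C_2=\{G_{21},G_{32},G_{13}\}$$
are connected.

By (5.2), each triple is algebraically independent, so $\dim D(\mathcal C_i)=3$. Both spans lie in the five-dimensional space $\ker dh$, so they intersect. Since $G_{jk}/G_{kj}\sim r_j/r_k$, the six functions have transcendence degree at least five. Proposition 3.3 applies with $r=1$. ∎

### 5.3. Types $E_m^{(1,1)}$

Let $(q_1,q_2,q_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, so that $\sum1/q_i=1$. We use the cluster $a$, $b$, $y_{i,k}$ ($1\leqslant k<q_i$), with arrows
$$a\Rightarrow b\to y_{i,q_i-1}\to a,\qquad y_{i,k}\to y_{i,k-1}\quad(k\geqslant2).$$
Set $y_{i,0}=1$. The pair $a,b$ is a twist $\gamma$, with $c=\prod_iy_{i,q_i-1}$ and $H=(a^2+b^2+c)/(ab)$.

Deleting $a$ leaves an acyclic quiver of type $\widetilde E_m$. So a second twist $\delta$, not involving $a$, can be reached without mutating $a$. We verify the hypotheses of Lemma 3.4 for $\gamma$ and $\delta$.

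**Lemma 5.1.** *After rescaling $\deg_\delta$ by a positive factor,*
$$\deg_\delta a=0,\qquad \deg_\delta b=1,\qquad \deg_\delta y_{i,k}=k/q_i.$$
*Hence $\deg_\delta H=1$, and $\gamma$ crosses $\delta$.*

*Proof.* Since $a$ has weight zero, the other weights may be computed in the coefficient-free algebra of type $\widetilde E_m$. There $-\deg_\delta$ is, up to scaling, the only nontrivial $\varphi_\delta$-invariant valuation that is trivial on $F_\delta$. Indeed, the only periodic points of $p\mapsto\lambda p$ on the $p$-line are $0$ and $\infty$, and the deck transformation exchanges them.

By [ASS, Theorem 1.1], the direct cluster automorphisms form the automorphism group of the translation quiver $\mathbb Z\widetilde E_m$. The translation $\Phi$, which mutates each vertex once at a source, is central in this group. So it preserves $\deg_\delta$.

The exchange relation for $f_j\Phi(f_j)$ now gives $2w_j=\max(0,\sum_{l\sim j}w_l)$ for the weights, the sum being over the neighbours of $j$. Thus $w\geqslant0$ and $2w_j=\sum_{l\sim j}w_l$. Solving these equations along the three arms gives the stated weights. ∎

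Let $U$ be the cluster algebra in which $a$ is frozen and inverted. Its initial seed is acyclic, with exchange polynomials
$$a^2+c,\qquad b+a\,y_{i,q_i-2},\qquad y_{i,k-1}+y_{i,k+1}\quad(k<q_i-1).$$
They are irreducible and pairwise nonassociate. By [GLS], an acyclic cluster algebra with this property is factorial. Its units are the nonzero scalar multiples of powers of $a$, since a unit must be a Laurent monomial in the initial cluster and in all adjacent ones.

For a mutable initial variable $x$, let $\nu_x$ be the order of vanishing along the zero set of its exchange polynomial in the adjacent torus. This is the valuation of a prime divisor of $U$. It equals 1 on $x$ and 0 on the other initial variables. Put $\Lambda=\mathbb C[H,y_{i,k}^{\pm1}]$.

**Lemma 5.2.** *Every nonconstant $P\in U\cap\Lambda$ has $\deg_\delta P>0$.*

*Proof.* We first replace $\Lambda$ by a smaller ring, and then compute leading forms in it.

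Fix $i$, and write $q=q_i$ and $y_k=y_{i,k}$. Let $[e_1,\dots,e_k]$ denote the continuant, defined by
$$[e_1,\dots,e_k]=e_k[e_1,\dots,e_{k-1}]-[e_1,\dots,e_{k-2}],$$
with values 1 in length 0 and 0 in length $-1$. Put $e_1=y_1$ and $e_{k+1}=\bar y_k$ for $1\leqslant k\leqslant q-2$. Then $y_k=[e_1,\dots,e_k]$ for $k<q$. Define $e_q$ by
$$H=[e_1,\dots,e_q]-[e_2,\dots,e_{q-1}]=e_qy_{q-1}-y_{q-2}-[e_2,\dots,e_{q-1}].\tag{5.3}$$
Then $R_i=\mathbb C[e_1,\dots,e_q]$ is a polynomial ring in which the $y_k$ are prime. With $Y_i=y_1\cdots y_{q-1}$ we have $R_i[Y_i^{-1}]=\mathbb C[H,y_1^{\pm1},\dots,y_{q-1}^{\pm1}]$.

Put $\Lambda_i=R_i[y_{j,l}^{\pm1}:j\neq i]$. This is a factorial ring of dimension $n-1$. We claim that $\nu=\nu_{y_k}$ is nonnegative on $\Lambda_i$, and that the residues of $\Lambda_i$ have transcendence degree $n-2$. Note that $e_1,\dots,e_{q-1}$ and $H=(b+\bar b)/a$ lie in $U$.

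Suppose $k<q-1$. Then $\nu(e_q)\geqslant0$ by (5.3). On the divisor $y_{k-1}+y_{k+1}=0$, the functions $H$, $\bar y_k$ and all the $y$'s other than $y_k,y_{k+1}$ are algebraically independent. There are $n-2$ of them.

Suppose $k=q-1$, and put $y=y_{q-2}$. We have
$$y[e_2,\dots,e_{q-1}]=1+y_{q-1}[e_2,\dots,e_{q-2}],\qquad ab(y^2+Hy+1)=(b+ay)(a+by)+cy.$$
Together with (5.3) these identities give
$$y\,e_q=\frac{\bar y_{q-1}(a+by)+yc/y_{q-1}}{ab}+[e_2,\dots,e_{q-2}].$$
So $\nu(e_q)\geqslant0$. On the divisor $b=-ay$, this expression depends on $a$. Thus $e_q$ and the $n-3$ remaining $y$'s are algebraically independent there. This proves the claim.

The center of $\nu$ on $\Lambda_i$ is therefore the prime $(y_k)$. Since $\nu(P)\geqslant0$ for all $k$, we get $P\in\Lambda_i$, for each $i$.

Let $R$ be the ring generated by $R_1,R_2,R_3$. These rings are flat over $\mathbb C[H]$, so their tensor product over $\mathbb C[H]$ embeds in $\Lambda$ and equals $R$. For $i=2,3$ we have $q_i\geqslant3$, and $H$ is nonconstant on each divisor $y_{i,k}=0$. For $k<q_i-1$ this was shown above, and for $k=q_i-1$ we have $H=-y-y^{-1}$ there.

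Hence $R_i/(Y_i^N)$ is torsion-free, and so flat, over $\mathbb C[H]$. It follows that $Y_j$ is a nonzerodivisor on $R/(Y_i^N)$ for $i=2,3$ and $j\neq i$. For large $N$, the three elements $P(Y_2Y_3)^N$, $P(Y_1Y_3)^N$, $P(Y_1Y_2)^N$ lie in $R$. The first two give $PY_3^N\in R$, and then the third gives $P\in R$.

By (5.3), $\prod_ke_{i,k}$ equals $H$ plus terms of lower degree in the $e_{i,k}$. So $R$ is spanned by the monomials $H^j\prod e_{i,k}^{m_{i,k}}$ with $\min_km_{i,k}=0$ for each $i$.

With respect to $\deg_\delta$, the element $H$ has degree 1 and leading form $\hat H=(b^2+c)/(ab)$. The element $e_{i,k}$ has degree $1/q_i$ and leading form $y_{i,k}/y_{i,k-1}$, where $y_{i,q_i}$ stands for $\hat H$. Hence the leading forms of the spanning monomials are distinct Laurent monomials in the algebraically independent elements $\hat H$ and $y_{i,k}$, $k<q_i$. They cannot cancel, and every spanning monomial other than 1 has positive degree. ∎

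*Proof of Theorem 2.3(i) for $E_m^{(1,1)}$.* By Lemmas 3.4 and 5.1, it suffices to prove $F_\gamma\cap F_\delta=\mathbb C$. Let $g\neq0$ lie in this intersection. Write $g=P/Q$ with $P,Q$ coprime in $U$.

Since $\varphi_\delta$ is an automorphism of $U$ fixing $g$, it multiplies $P$ and $Q$ by a unit $\varepsilon$. Expand $P$ in powers of the coordinate $p_\delta$. The lowest term shows that $\varepsilon$ is a power of $\lambda_\delta$. As $a$ and $\lambda_\delta$ are algebraically independent, $\varepsilon=1$. So $P,Q\in F_\delta$, and $\deg_\delta P=\deg_\delta Q=0$.

Also $g=P_1/Q_1$ with $P_1,Q_1$ coprime in $\Lambda$. They remain coprime in the initial Laurent ring, because the nonempty fibres of the map from the initial torus to $\operatorname{Spec}\Lambda$ are curves. Hence $(P,Q)$ and $(P_1,Q_1)$ differ by a common Laurent monomial. After absorbing the units of $U$ and of $\Lambda$, we may assume $P=b^jP_1$ and $Q=b^jQ_1$.

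On the divisor of $\nu_b$ we have $H=\bar b/a$. So $H$ and the $y_{i,k}$ stay algebraically independent there, and $\nu_b(P)=\nu_b(Q)=j$. Coprimality gives $j=0$. Thus $P,Q\in U\cap\Lambda$, and both are constant by Lemma 5.2. ∎

This completes the proof of Theorem 2.3.

## 6. The Weil–Petersson form

A 2-form on $\mathcal X^\omega$ is called bounded if its pullback to $\mathcal X$ is bounded. We can now say exactly when Theorem 2.1 and Corollary 2.2 of [GSV] remain true with "bounded" in place of "compatible".

**Corollary 6.1.** (i) *The bounded 2-forms on $\mathcal X$ are the constant multiples of $\omega$ if and only if $Z$ is as in Theorem 2.3(i).*

(ii) *The bounded 2-forms on $\mathcal X^\omega$ are the constant multiples of the Weil–Petersson form if and only if $Z$ is as in Theorem 2.3(i), or comes from a surface without boundary, or is of type $X_7$.*

*Whenever uniqueness fails, the space of bounded 2-forms is infinite-dimensional.*

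*Proof.* Uniqueness in case (i) of Theorem 2.3 is part of that theorem.

For a surface without boundary, $\operatorname{corank}Z=s=r$ by [GSV, Theorem 3.2]. For $X_7$, $\operatorname{corank}Z=1=r$. By Proposition 3.3, in both cases the tangent space is $D(\mathcal C)\oplus\ker\omega$, and the $dh_i$ are independent on $\ker\omega$. Suppose a form (2.2) comes from $\mathcal X^\omega$. Restricting it to $\ker\omega$ gives $g_{ij}=0$. Then $g$ is constant along $\ker\omega$ and along $D(\mathcal C)$, so it is constant.

Conversely, a nonconstant bounded function $g$ gives linearly independent bounded forms $g^m\omega$. On $\mathcal X$ we may take $g=h_1$ in the two cases just treated. In the remaining cases $g$ can be chosen on $\mathcal X^\omega$:

- In finite type, take $\tau_1$.
- In the other cases of Theorem 2.3(iii), take $H_{\gamma_1}^2=(1+\tau_2+\tau_1\tau_2)^2/(\tau_1\tau_2)$.
- For a large surface with boundary, take $\cosh\ell$, where $\ell$ is a boundary length of $\Sigma_0$. It is invariant, nonconstant and rational in the exponentiated shear coordinates.
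- For $X_6$, the matrix $Z$ is nondegenerate, and we take $h$. ∎

**Corollary 6.2.** *Let $s\geqslant1$ and $3\mathsf g-3+s>0$. Let $\alpha$ be a 2-form on the Teichmüller space $\mathcal T_{\mathsf g}^s$ that is rational in the exponentiated shear coordinates of one triangulation. If $\alpha$ is invariant under a subgroup of finite index in the mapping class group, then it is a constant multiple of the classical Weil–Petersson form.*

*Proof.* The pullback of $\alpha$ is rational in the Penner coordinates. It is bounded because the subgroup has finitely many orbits of clusters. Apply Corollary 6.1(ii) and [GSV, Theorem 3.2]. ∎

Rationality cannot be weakened to real analyticity here, since the Weil–Petersson form may be multiplied by any real analytic function on the moduli space.

## References

[ASS] I. Assem, R. Schiffler, V. Shramchenko, *Cluster automorphisms*, Proc. London Math. Soc. 104 (2012); arXiv:1009.0742.

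[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III*, Duke Math. J. 126 (2005).

[CL] S. Cantat, F. Loray, *Dynamics on character varieties and Malgrange irreducibility of Painlevé VI equation*, Ann. Inst. Fourier 59 (2009).

[CaL] P. Cao, F. Li, *Some conjectures on generalized cluster algebras via the cluster formula and D-matrix pattern*, arXiv:1611.08672.

[CS] L. Chekhov, M. Shapiro, *Symplectic groupoid and cluster algebras*, arXiv:2304.05580.

[CH] Z. Chen, Y. Huang, *Mutation-preserving generalized cluster algebras and Laurent mutation invariants*, arXiv:2608.10551.

[ChL] Z. Chen, Z. Li, *Mutation invariants of cluster algebras of rank 2*, arXiv:2401.09704.

[FeST] A. Felikson, M. Shapiro, P. Tumarkin, *Skew-symmetric cluster algebras of finite mutation type*, J. Eur. Math. Soc. 14 (2012).

[FeT] A. Felikson, P. Tumarkin, *Cluster algebras of finite mutation type with coefficients*, arXiv:2110.12917.

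[FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces I*, Acta Math. 201 (2008).

[FT] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces II*, Mem. Amer. Math. Soc. 255 (2018).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras II*, Invent. Math. 154 (2003).

[GLS] A. Garcia Elsener, P. Lampe, D. Smertnig, *Factoriality and class groups of cluster algebras*, Adv. Math. 358 (2019); arXiv:1712.06512.

[GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Weil–Petersson forms*, Duke Math. J. 127 (2005); arXiv:math/0309138.

[Go1] W. Goldman, *The complex-symplectic geometry of SL(2,C)-characters over surfaces*, arXiv:math/0304307.

[Go2] W. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, arXiv:0901.1404.

[GX] W. Goldman, E. Xia, *Ergodicity of mapping class group actions on SU(2)-character varieties*, in: Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011.

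[GM] X. Gómez-Mont, *Integrals for holomorphic foliations with singularities having all leaves compact*, Ann. Inst. Fourier 39 (1989).

[Is] T. Ishibashi, *Presentations of cluster modular groups and generation by cluster Dehn twists*, SIGMA 16 (2020), 025.

[Ja] W. Janssen, *Skew-symmetric vanishing lattices and their monodromy groups*, Math. Ann. 266 (1983).

[Ka] D. Kaufman, *Mutation invariant functions on cluster ensembles*, arXiv:2010.15179.

[LS] T. Lam, D. Speyer, *Cohomology of cluster varieties I. Locally acyclic case*, arXiv:1604.06843.

[Pe] R. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. 113 (1987).

[Wa] M. Warkentin, *Exchange graphs via quiver mutation*, thesis, TU Chemnitz, 2014.
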